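\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\di}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\numberwithin{equation}{section}

\begin{document}
\title{A sharp criterion for the collision of rigid bodies\\
in an incompressible perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study any number of rigid bodies moving freely in an unbounded perfect
fluid. For balls in $\R^3$ which are at least $3/2$ times as dense as the
fluid, we prove that every potential flow with energy $E$, impulse $P$ and
total virtual mass $M$ such that $E<|P|^2/(2M)$ ends in a collision before an
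explicit time, and that this threshold is optimal. No symmetry or closeness is
assumed. The criterion extends, with other constants, to star-shaped bodies of
any density. It persists under small vorticity in the plane, and under small
remote vorticity in space.
\end{abstract}

\section{Introduction}

This paper is concerned with collisions between solids which move freely in an
incompressible perfect fluid of density $1$. The system fills $\R^d$. Our main
interest is in $d=3$, but $d=2$ is allowed. There are $N\ge2$ homogeneous
solids $\cO_i(t)$, which are bounded domains with smooth connected boundaries
and disjoint closures. The fluid occupies
$\Omega(t)=\R^d\setminus\bigcup_i\overline{\cO_i(t)}$, and the equations are
\begin{alignat}{2}
&\p_tu+(u\cdot\nabla)u+\nabla p=0,\quad \di u=0&\qquad&\text{in }\Omega(t),
\label{1.1}\\
&u\cdot n=v_i\cdot n&&\text{on }\p\cO_i(t),\\
&u(x,t)\to0&&\text{as }|x|\to\infty,\\
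&m_il_i'=-\int_{\p\cO_i(t)}p\,n,\qquad
(J_ir_i)'=-\int_{\p\cO_i(t)}p\,y_i\times n.\label{1.4}
\end{alignat}
The $i$-th solid has density $\rho_i>0$, volume $V_i$, mass $m_i=\rho_iV_i$,
inertia matrix $J_i$, center of mass $h_i$, velocity $l_i=h_i'$ and angular
velocity $r_i$. We have written
$$y_i=x-h_i,\qquad v_i=l_i+r_i\times y_i .$$
The unit normal $n$ points from the solids into the fluid, and $\omega=\curl u$
is the vorticity. When $d=2$ we regard $\R^2$ as the horizontal plane of
$\R^3$, so that $r_i$ and $\omega$ are vertical.

In a viscous fluid, a disk or a ball does not reach a plane wall in finite
time \cite{Hi,HT}. For a perfect fluid, smooth solutions with one solid were
constructed by Ortega, Rosier and Takahashi \cite{ORT} in the plane, by Rosier
and Rosier \cite{RR} for a ball, and by Wang and Zang \cite{WZ} for a body of
general form in $\R^3$. See \cite{HST,GLMS} for bounded containers and
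\cite{M1,M2} for potential flows with several bodies. All these theories stop
at the first contact. Wang and Zang asked whether several solids do collide,
and whether the collision precedes a singularity of the fluid.

Collisions with a fixed wall are known to occur in the plane. Houot and Munnier
\cite{HM} treated a disk, Munnier and Ramdani \cite{MR} more general symmetric
profiles, and Coutand \cite{Co} a symmetric body falling under gravity with
small vorticity. In these works a symmetry reduces the motion of the body to
one degree of freedom. For two free spheres, the equations have been reduced and
an integrable case has been pointed out \cite{BMR}. For many spheres, numerical
simulations and statistical mechanics predict clustering when the relative
motion is weak compared with the collective motion \cite{Sm,YB}. We know of no
earlier rigorous collision criterion for a general system of free bodies.

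Our aim is to give such a criterion in terms of conserved quantities. With many
bodies one does not know which of them will meet, or how, so it seems hopeless
to follow the flow in the closing gap. We use a virial argument instead, in the
tradition of the Lagrange--Jacobi identity and of Glassey's blow-up theorem
\cite{Gl}. A virial identity for a deformable bubble can be found in Benjamin
\cite{Be}. If the solids were point dipoles, their interaction would be
homogeneous of degree $-3$ and the classical argument would apply. The true
interaction is not homogeneous and is not a sum over pairs. It also depends on
the velocities and is singular at contact. The main observation of this paper
is that Rellich's identity writes the whole defect of homogeneity as a sum of
quadratic forms, \emph{each of which involves only one solid}. These forms have
a sign, whatever the positions of the other solids. No estimate in the gaps is
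needed.

\section{Impulses and main results}

By a \emph{strong solution} on $[0,T)$ we mean a solution of
(\ref{1.1})--(\ref{1.4}) in which the closures of the solids stay disjoint,
$l_i,r_i\in C^1$, and
$$u\in C([0,T);H^3)\cap C^1([0,T);H^2),\qquad \nabla p\in C([0,T);H^2)$$
after the domain has been fixed by a change of variables as in \cite{WZ}. We
always assume that
\begin{equation}\label{2.1}
\begin{array}{l}
\omega\text{ has bounded support, and the circulation of $u$}\\
\text{along every closed curve lying on a solid is zero.}
\end{array}
\end{equation}
By Kelvin's theorem, (\ref{2.1}) holds at all times if it holds initially. The
energy
$$E=\frac12\int_{\Omega}|u|^2+\sum_iK_i,\qquad
K_i=\frac12m_i|l_i|^2+\frac12\,r_i\cdot J_ir_i,$$
is conserved. By (\ref{2.1}), the tangential part of $u$ on $\p\cO_i$ is a
tangential gradient $\nabla_\tau\phi_i$. The \emph{impulses} are
$$P_i=m_il_i-\int_{\p\cO_i}\phi_i\,n,\qquad P=\sum_iP_i .$$

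A \emph{potential flow} is a solution in which $u$ is the gradient of a
single-valued function. We use the following classical facts, see
\cite[Chapter VI]{La} and \cite{M1,M2}. In a potential flow, $u$ is determined
by the positions and velocities of the solids. The energy is then a smooth
Riemannian metric on the manifold of configurations without contact, and the
motions are its geodesics. Hence each initial datum gives a unique maximal
potential flow on an interval $[0,T_*)$. The velocities of the solids are
bounded by the energy. Thus, if $T_*<\infty$, the solids have limiting positions
in which two of them touch, and we say that they \emph{collide} at time $T_*$.
The total impulse $P$ is conserved in a potential flow.

Given numbers $M_1,\dots,M_N>0$ and $\lambda\ge0$, set $M=\sum_iM_i$ and
\begin{equation}\label{2.2}
c=\frac1M\sum_iM_ih_i,\qquad I=\frac12\sum_iM_i|h_i-c|^2,\qquad
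G=\sum_i(h_i-c)\cdot P_i .
\end{equation}
We define $B$ and, when $B>0$, a time $T_0$ by
\begin{equation}\label{2.3}
B=\frac{|P|^2}{2M}-\Big(1+\frac\lambda3\Big)E,\qquad
T_0=\frac{2}{3B}\Big(G(0)+\sqrt{G(0)^2+3B\,I(0)}\Big).
\end{equation}
Our main result is the following.

\begin{thm}\label{A}
Let $d=3$, and let the solids be balls of arbitrary radii $a_i$ and of densities
$\rho_i\ge\frac32$. Let $M_i=m_i+\frac12V_i$ be their virtual masses, and let
$\lambda=0$.

(1) In every potential flow with
$$E<\frac{|P|^2}{2M},$$
two of the balls collide at a time $T_*\le T_0$.

(2) For every $P\in\R^3$ and every $E>|P|^2/(2M)$, there is a potential flow with
impulse $P$ and energy $E$ which exists without collision for all $t\ge0$.
\end{thm}

The criterion is met from every initial configuration, however dilute.

\begin{cor}\label{B}
In the setting of Theorem \ref{A}, fix any initial positions. There is a
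nonempty open cone of vectors $l$ such that the balls collide if they all start
with the velocity $l$ and without spin. This cone contains every $l\neq0$ with
\begin{equation}\label{2.4}
\sum_{i\ne j}\frac{a_i^3a_j^3\,(1-3\cos^2\theta_{ij})}{|h_i-h_j|^3}\ge0,
\end{equation}
where $\theta_{ij}$ is the angle between $l$ and $h_i-h_j$.
\end{cor}

We next consider more general forms. Call a solid \emph{star-shaped} if
$y_i\cdot n>0$ on its boundary. Every smooth convex solid is star-shaped.

\begin{thm}\label{C}
Let $d=2$ or $3$, and let the solids be star-shaped, with arbitrary densities.
There are $M_i>0$ and $\lambda\ge0$ such that every potential flow with $B>0$
ends in a collision at a time $T_*\le T_0$. The numbers $M_i/V_i$ and $\lambda$
depend only on the shapes and the densities, and not on the number, sizes or
positions of the solids. One can take
\begin{itemize}
\item[(a)] $M_i=m_i+\frac12V_i$ and any prescribed $\lambda>0$, if $d=3$,
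$\rho_i>\frac32$, and the solids are close enough to balls in the $C^1$ sense
(depending on $\lambda$ and $\rho_i$);
\item[(b)] $M_i=m_i+\frac32V_i$ and $\lambda=0$, if $d=2$ and the solids are
disks with $\rho_i\ge\frac52$.
\end{itemize}
Moreover, for every star-shaped form and every density, the condition $B>0$ is
satisfied by some finite system of solids of that form and density.
\end{thm}

The method is not confined to potential flows. Put
$\|\omega\|_*=\|(1+|x|)^2\omega\|_{L^2(\Omega)}$.

\begin{thm}\label{D}
In the setting of Theorem \ref{A} or \ref{C}, fix initial positions and
velocities of the solids whose potential flow has $B>0$, and let $T_0$ be the
corresponding time. Consider a strong solution on $[0,T)$ with these data for
the solids and with initial vorticity $\omega_0$.

(1) There is $\delta>0$ such that $T<2T_0$, provided that
$\|\omega(t)\|_*\le\delta$ for all $t<\min(T,2T_0)$.

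(2) Let $d=2$. For every $R>0$ there is $\delta_R>0$ such that $T<2T_0$ whenever
$\omega_0$ is supported in $\{|x|\le R\}$ and
$\|\omega_0\|_{L^\infty}\le\delta_R$.

(3) Let $d=3$. There are $R,\delta_1>0$ such that $T<2T_0$ whenever $\omega_0$ is
supported in $\{|x|\ge R\}$ and $\|\omega_0\|_{H^2}+\|\omega_0\|_*\le\delta_1$.
In this case the collision comes first: $\|\omega(t)\|_{H^2}\le1$ on $[0,T)$, and
$\|u(t)\|_{H^3}$ is bounded as long as the distances between the solids are
bounded from below.
\end{thm}

For completely arbitrary forms we have no criterion, but collisions are still
always possible.

\begin{prop}\label{E}
For solids of any form and density, in any initial configuration, there are
initial velocities whose potential flow ends in a collision.
\end{prop}

\begin{rem}
In Theorem \ref{A}, $|P|^2/(2M)$ is the least energy with which infinitely
distant balls can carry the impulse $P$. Thus $B$ is a binding energy, and the
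theorem says that a cloud which is too tightly bound to disperse cannot avoid a
collision. By reflection, part (1) also applies to balls in a half-space, with
$P$ replaced by its component parallel to the wall. The collision may then be
with the wall.
\end{rem}

\begin{rem}
We do not know whether Theorem \ref{A}(1) holds for densities below $\frac32$,
and the constants of Theorem \ref{C} are not claimed to be optimal. In three
dimensions, for vorticity located near the solids, we only obtain the
conditional statement (1) of Theorem \ref{D}. Blow-up of the fluid in the
absence of a collision is not addressed here.
\end{rem}

The paper is organized as follows. Section 3 contains the evolution law of the
impulses and some auxiliary lemmas. In Section 4 we derive the virial
inequality. In Section 5 we find the sign of the one-body quadratic forms and
prove the collision criteria. Colliding and non-colliding solutions are
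constructed in Section 6, and Section 7 deals with vorticity.

\section{Preliminaries}

When only one solid is involved, we omit its index.

\begin{lem}
Let $v=l+r\times y$, and let $u$ be a vector field on $\p\cO$ with tangential
part $\nabla_\tau\phi$, where $\phi\in C^2(\p\cO)$. Let $\zeta\in H^1(\cO)$ have
a curl which is smooth up to the boundary ($\zeta$ is vertical if $d=2$). Then
\begin{align}
\int_{\p\cO}\big[(v\cdot n)u-(u\cdot v)n\big]&=\int_{\p\cO}\phi\,r\times n,
\label{3.1}\\
\int_{\p\cO}\big[(u\cdot v)(y\cdot n)-(v\cdot n)(u\cdot y)\big]
&=\int_{\p\cO}\phi\,(d\,v-l)\cdot n,\label{3.2}\\
\int_{\p\cO}(\zeta\times u)\cdot n&=\int_{\p\cO}\phi\,\curl\zeta\cdot n.
\label{3.3}
\end{align}
\end{lem}

\begin{proof}
The left-hand sides do not change if a normal field is added to $u$. So we may
extend $\phi$ to a $C^2$ function on $\overline\cO$ and replace $u$ by
$\nabla\phi$. Recall that $\di v=0$ and $(y\cdot\nabla)v=v-l$. By the divergence
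theorem, the three left-hand sides are the integrals over $\cO$ of
\begin{align*}
(v\cdot\nabla)\nabla\phi-\nabla(v\cdot\nabla\phi)&=r\times\nabla\phi,\\
\di\big[(v\cdot\nabla\phi)y-(y\cdot\nabla\phi)v\big]&=(d\,v-l)\cdot\nabla\phi,\\
\di(\zeta\times\nabla\phi)&=\curl\zeta\cdot\nabla\phi .
\end{align*}
A second application of the divergence theorem gives the right-hand sides.
\end{proof}

We shall use the tensor $\Pi=\frac12|u|^2\,\mathrm{Id}-u\otimes u$, which
satisfies
\begin{equation}\label{3.4}
\di\Pi=u\times\omega,\qquad \operatorname{tr}\Pi=\Big(\frac d2-1\Big)|u|^2 .
\end{equation}
The next lemma removes the pressure. It relies on Bernoulli's law along the
boundary, which holds even with vorticity. This fact is also used in \cite{Co}.

\begin{lem}\label{L2}
For every strong solution, $\displaystyle P_i'=\int_{\p\cO_i}\Pi n$.
\end{lem}

\begin{proof}
Let $\gamma(t,s)$ be a curve on $\p\cO(t)$ which moves with the solid, so that
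$\p_t\gamma=v(\gamma)$. Since
$\p_tu=-\omega\times u-\nabla(p+\frac12|u|^2)$, we have
\begin{align*}
\p_t\big[u(\gamma,t)\cdot\p_s\gamma\big]
&=(\p_tu+\omega\times v)\cdot\p_s\gamma+\p_s(u\cdot v)\\
&=-\p_s\Big(p+\frac12|u|^2-u\cdot v\Big)
-\big(\omega\times(u-v)\big)\cdot\p_s\gamma .
\end{align*}
The last term vanishes. Indeed, if $d=2$ then $u-v$ is parallel to $\p_s\gamma$.
If $d=3$ then $\omega\cdot n=0$ by (\ref{2.1}), so the three vectors are tangent
to the boundary. Hence the derivative of $\phi$ along the rigid motion is
$-p-\frac12|u|^2+u\cdot v$, up to a function of time. The normal rotates with
the solid, and $\int_{\p\cO}n=0$. Together with (\ref{1.4}) this gives
$$P_i'=\int_{\p\cO}\Big(\frac12|u|^2-u\cdot v\Big)n
-\int_{\p\cO}\phi\,r\times n .$$
We conclude by (\ref{3.1}) and $v\cdot n=u\cdot n$.
\end{proof}

We attribute a share $E_i$ of the energy to each solid, and call the remainder
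$W$:
\begin{equation}\label{3.5}
E_i=K_i-\frac12\int_{\p\cO_i}\phi_i\,v_i\cdot n,\qquad
W=E-\sum_iE_i=\frac12\int_\Omega|u|^2
+\frac12\sum_i\int_{\p\cO_i}\phi_i\,v_i\cdot n .
\end{equation}

\begin{lem}\label{L3}
Let $u\in H^3(\Omega)$ be divergence free, with $u\cdot n=v_i\cdot n$ on
$\p\cO_i$, and assume (\ref{2.1}). Then $|W|\le C\sqrt E\,\|\omega\|_*$, where $C$
depends only on the smallest density. In particular $W=0$ for potential flows,
and $\|u\|_{L^2}\le C\|\omega\|_*$ if all $v_i$ vanish.
\end{lem}

\begin{proof}
Extend $u$ by $v_i$ in $\cO_i$. The extension is divergence free in $\R^d$, so it
equals $\curl A$ for some $A$ with $\di A=0$ and
$\|\nabla A\|_{L^2(\R^d)}\le C\sqrt E$. Near infinity $u$ is harmonic and square
integrable, hence $u=O(|x|^{-2})$. There $A$ is bounded, and if $d=3$ we may
assume that it tends to zero. We integrate the identity
$\di(A\times u)=|u|^2-A\cdot\omega$ over $\Omega$ and use (\ref{3.3}) with
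$\zeta=A$. This gives
$$2W=\int_\Omega A\cdot\omega .$$
If $d=2$, then $\int_\Omega\omega=0$ by (\ref{2.1}) and Stokes' formula, so any
constant may be subtracted from $A$. Hardy's inequality ($d=3$) or the weighted
Poincar\'e inequality ($d=2$) then yields
$\|(1+|x|)^{-2}A\|_{L^2}\le C\|\nabla A\|_{L^2}$, and the bound on $W$ follows. If
all $v_i$ vanish, then $W=E=\frac12\|u\|_{L^2}^2$.
\end{proof}

In our problem $G$ is not the derivative of $I$, because $P_i\neq M_il_i$. The
following lemma replaces the usual concavity argument.

\begin{lem}\label{L4}
Let $I>0$ and $G$ be $C^1$ functions on $[0,T)$ such that, for some
$\varepsilon>0$,
$$G'\le-\varepsilon-\frac{(I'-2G)^2}{4I}.$$
Then
$T\le\frac2\varepsilon\big(G(0)+\sqrt{G(0)^2+\varepsilon I(0)}\big)$.
\end{lem}

\begin{proof}
Let $S=\sqrt{G^2+\varepsilon I}$, $\Phi=G+S$ and $X=I'-2G$. Then $\Phi>0$ and
$\varepsilon I=\Phi(S-G)$. Therefore
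\begin{align*}
S\Phi'=\Phi G'+\frac\varepsilon2I'
&\le-\varepsilon S+\frac{\varepsilon X}2-\frac{\Phi X^2}{4I}\\
&\le-\varepsilon S+\frac{\varepsilon^2I}{4\Phi}
=-\varepsilon S+\frac\varepsilon4(S-G)\le-\frac\varepsilon2S .
\end{align*}
Hence $0<\Phi(t)\le\Phi(0)-\varepsilon t/2$ on $[0,T)$.
\end{proof}

\section{A priori estimate for the virial}

Consider one solid $\cO_i$, any rigid field $v_i=l_i+r_i\times y_i$, and any
function $\phi_i\in H^1(\p\cO_i)$. The formulas above define $K_i$, $P_i$ and
$E_i$ for such data. Let $w_i$ be $\nabla_\tau\phi_i$ minus the tangential part of
$v_i$. Along a solution, $w_i=u-v_i$ is the slip velocity. Set
\begin{align}
D_i&=-\frac12\int_{\p\cO_i}(y_i\cdot n)\big(|w_i|^2-|v_i|^2\big)
-\int_{\p\cO_i}\phi_i\Big(\Big(\frac d2+1\Big)v_i-l_i\Big)\cdot n,\label{4.1}\\
Q_i&=3E_i+\lambda K_i-l_i\cdot P_i-D_i-\frac{|2P_i-M_il_i|^2}{2M_i}.\label{4.2}
\end{align}
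Then $Q_i$ is a quadratic form in $(l_i,r_i,\phi_i)$. It does not change when a
constant is added to $\phi_i$, and it does not involve the other solids. We say
that the pair $(M_i,\lambda)$ is \emph{admissible} for $\cO_i$ if this form is
nonnegative. This property is invariant under rigid displacements of $\cO_i$.

\begin{prop}\label{P}
Suppose that the solids are star-shaped and that $(M_i,\lambda)$ is admissible
for $\cO_i$, $1\le i\le N$. Then every strong solution satisfies
\begin{align}
P'&=-\int_\Omega u\times\omega,\label{4.3}\\
G'&\le-3B-\frac{(I'-2G)^2}{4I}-(d+1)W-\int_\Omega(x-c)\cdot(u\times\omega),
\label{4.4}
\end{align}
where $B$ is computed from the current value of $P$.
\end{prop}

\begin{proof}
Identity (\ref{4.3}) follows from Lemma \ref{L2} and (\ref{3.4}). Next we
integrate $\di\big(\Pi(x-c)\big)$ over $\Omega$. There is no contribution from
infinity, because $u=O(|x|^{-2})$. We obtain Rellich's identity
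\begin{equation}\label{4.5}
\sum_i\int_{\p\cO_i}(x-c)\cdot\Pi n
=-\Big(\frac d2-1\Big)\int_\Omega|u|^2-Y,\qquad
Y=\int_\Omega(x-c)\cdot(u\times\omega).
\end{equation}
On $\p\cO_i$ we write $x-c=(h_i-c)+y_i$. By Lemma \ref{L2}, the first part
contributes $(h_i-c)\cdot P_i'$. Since $|u|^2=|w_i|^2-|v_i|^2+2u\cdot v_i$,
identity (\ref{3.2}) shows that the second part contributes
$$\int_{\p\cO_i}y_i\cdot\Pi n
=\frac12\int_{\p\cO_i}(y_i\cdot n)\big(|w_i|^2-|v_i|^2\big)
+\int_{\p\cO_i}\phi_i\,(d\,v_i-l_i)\cdot n .$$
We eliminate $\int_\Omega|u|^2$ from (\ref{4.5}) by means of (\ref{3.5}), and find
$$\sum_i(h_i-c)\cdot P_i'=\sum_iD_i-(d-2)W-Y .$$
Consequently,
\begin{equation}\label{4.6}
G'=\sum_i(l_i\cdot P_i+D_i)-c'\cdot P-(d-2)W-Y .
\end{equation}

Now put $z_i=2P_i-M_il_i-M_iP/M$. Expanding the squares and using
$\sum_iM_il_i=Mc'$, we get
$$Z:=\sum_i\frac{|z_i|^2}{2M_i}
=\sum_i\frac{|2P_i-M_il_i|^2}{2M_i}+c'\cdot P-\frac{3|P|^2}{2M}.$$
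We insert this relation and (\ref{4.2}) in (\ref{4.6}). Since $\sum_iE_i=E-W$, the
result is the identity
\begin{equation}\label{4.7}
G'=3E+\lambda\sum_iK_i-\frac{3|P|^2}{2M}-Z-\sum_iQ_i-(d+1)W-Y .
\end{equation}
Here $Q_i\ge0$ and $\sum_iK_i\le E$. Finally, $\sum_iM_i(h_i-c)=0$ gives
$$2G-I'=\sum_i(h_i-c)\cdot z_i,$$
so $(2G-I')^2\le4IZ$ by the Cauchy--Schwarz inequality. Each $h_i$ lies in
$\cO_i$, so the centers are distinct and $I>0$. This proves (\ref{4.4}).
\end{proof}

\section{Collision in finite time}

It remains to find admissible pairs. In the two lemmas of this section there is
a single solid, and $M,P,E,K,D,Q$ stand for $M_i,P_i,E_i,K_i,D_i,Q_i$.

\begin{lem}\label{L5}
The pair $(m+\frac12V,0)$ is admissible for a ball in $\R^3$ with
$\rho\ge\frac32$. The pair $(m+\frac32V,0)$ is admissible for a disk with
$\rho\ge\frac52$.
\end{lem}

\begin{proof}
Let $a$ be the radius, so that $y=an$ on $\p\cO$ and $|\p\cO|=dV/a$. Put
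$$\chi=\phi-l\cdot y,\qquad b=P-(m-V)l=-\int_{\p\cO}\chi\,n .$$
The field $r\times y$ is tangent to the sphere and divergence free on it, so it
is orthogonal to $\nabla_\tau\phi$ in $L^2(\p\cO)$. Since
$w=\nabla_\tau\chi-r\times y$, it follows that
$\int(|w|^2-|v|^2)=\int(|\nabla_\tau\chi|^2-|l|^2)$. Thus
$$D=-\frac a2\int_{\p\cO}|\nabla_\tau\chi|^2+\frac d2\,l\cdot b,\qquad
E=\frac12\,l\cdot P+\frac12\,r\cdot Jr .$$
For a constant vector $k$ with tangential part $k_\tau$, one has
$$\int_{\p\cO}\nabla_\tau\chi\cdot k_\tau=-\frac{d-1}a\,b\cdot k,\qquad
\int_{\p\cO}|k_\tau|^2=\frac{(d-1)V}a\,|k|^2 .$$
Let $w_\perp$ be the component of $\nabla_\tau\chi$ which is orthogonal in
$L^2(\p\cO)$ to all the fields $k_\tau$. Then
$$\frac a2\int_{\p\cO}|\nabla_\tau\chi|^2
=\frac{d-1}{2V}|b|^2+\frac a2\|w_\perp\|_{L^2}^2 .$$
In both cases of the lemma, $M=m-V+\beta V$ with $\beta=\frac{d+3}{2(d-1)}$.
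Write $P=Ml+e$, so that $b=\beta Vl+e$, and substitute in (\ref{4.2}). The
coefficient of $l\cdot e$ is $\frac12-\frac d2+(d-1)\beta-2=0$, and we obtain
\begin{equation}\label{5.1}
Q=\frac{3-d}4\,\beta V|l|^2+\Big(\frac{d-1}{2V}-\frac2M\Big)|e|^2
+\frac a2\|w_\perp\|_{L^2}^2+\frac32\,r\cdot Jr+\lambda K .
\end{equation}
This is nonnegative if $M\ge4V/(d-1)$, which is the stated condition on $\rho$.
\end{proof}

\begin{lem}\label{L6}
(1) Every star-shaped solid has an admissible pair $(M,\lambda)$, where $M/V$ and
$\lambda$ depend only on its density and on its shape up to similarity.

(2) Let $d=3$, $\rho>\frac32$ and $\lambda>0$. Then $(m+\frac12V,\lambda)$ is
admissible for all solids of density $\rho$ which are sufficiently $C^1$-close to
a ball.
\end{lem}

\begin{proof}
(1) Let $\sigma=\min_{\p\cO}y\cdot n>0$ and $X=\|w\|_{L^2}$. We may assume that
$\phi$ has mean zero. Then $\|\phi\|_{L^2}+|P|\le C(X+\sqrt K)$ by Poincar\'e's
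inequality on $\p\cO$. From (\ref{4.1})--(\ref{4.2}) we deduce
$$Q\ge\frac\sigma2X^2-C\sqrt K\,(X+\sqrt K)-\frac CM(X^2+K)-CMK+\lambda K,$$
with $C$ independent of $M$ and $\lambda$. The right-hand side is nonnegative if
first $M$ and then $\lambda$ are chosen large. Under a dilation of ratio $s$, we
replace $(M,l,r,\phi(y))$ by $(s^dM,l,r/s,s\phi(y/s))$, and $Q$ is multiplied by
$s^d$. So the size of the solid plays no role.

(2) For the ball, (\ref{5.1}) is positive definite in $(l,r,e,w_\perp)$. These
variables control $\|\nabla_\tau\phi\|_{L^2}$, so $Q$ is coercive on
$\R^3\times\R^3\times H^1(\mathbb S^2)/\R$. Write a nearby boundary as
$y=f(\theta)\theta$, $\theta\in\mathbb S^2$, and pull $\phi$ back to
$\mathbb S^2$. The coefficients of $Q$ are continuous functions of $f$ and
$\nabla f$. Hence $Q$, as a bounded quadratic form, depends continuously on
$f\in C^1$, and coercivity persists.
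\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1) and of the criterion in Theorem \ref{C}]
Choose admissible pairs by Lemmas \ref{L5} and \ref{L6}. Admissibility is
preserved when $\lambda$ increases, so we may use the same $\lambda$ for all the
solids. In a potential flow $\omega=0$, $W=0$, and $B$ is constant. By Proposition
\ref{P}, Lemma \ref{L4} applies on $[0,T_*)$ with $\varepsilon=3B$. Thus
$T_*\le T_0$.
\end{proof}

\section{Construction of colliding and non-colliding solutions}

Suppose that all the solids have the same velocity $l\ne0$ and no spin, and let
$u$ be the potential flow. Since $W=0$, we have $2E=l\cdot P\le|l||P|$. Therefore
\begin{equation}\label{6.1}
B>0\qquad\text{as soon as}\qquad 2E>\Big(1+\frac\lambda3\Big)M|l|^2 .
\end{equation}
Lower bounds for $E$ come from Dirichlet's principle. If $\psi$ is a bounded
Lipschitz function on $\R^d$ with $\nabla\psi\in L^2$, then
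$|u|^2\ge2u\cdot\nabla\psi-|\nabla\psi|^2$ gives
\begin{equation}\label{6.2}
\int_\Omega|u|^2\ge-2\sum_i\int_{\cO_i}l\cdot\nabla\psi-\int_\Omega|\nabla\psi|^2 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{B}]
The argument is in the spirit of Schiffer's inequality for the mean virtual mass
\cite{Sc}. Take $\psi=\sum_j\psi_j$, where
$$\psi_j=-\frac12\,(l\cdot y_j)\min\big(1,a_j^3/|y_j|^3\big).$$
The function $\psi_j$ is harmonic off $\p\cO_j$. Its normal derivative is
$l\cdot n$ from the outside and $-\frac12l\cdot n$ from the inside. Hence
$$\int_{\R^3}|\nabla\psi|^2=-\frac32\sum_i\int_{\cO_i}l\cdot\nabla\psi .$$
In $\cO_i$ we have $\nabla\psi=-\frac12l+g_i$, with
$$g_i=\sum_{j\ne i}a_j^3\,\frac{3(l\cdot y_j)y_j-|y_j|^2l}{2|y_j|^5}.$$
So (\ref{6.2}) becomes
$$\int_\Omega|u|^2\ge\sum_i\int_{\cO_i}\Big(|\nabla\psi|^2-\frac12l\cdot\nabla\psi\Big)
=\sum_i\int_{\cO_i}\Big(\frac12|l|^2-\frac32\,l\cdot g_i+|g_i|^2\Big).$$
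By the mean value property of $g_i$,
$$2E-M|l|^2\ge\sum_i\int_{\cO_i}|g_i|^2
+\pi|l|^2\sum_{i\ne j}\frac{a_i^3a_j^3(1-3\cos^2\theta_{ij})}{|h_i-h_j|^3}.$$
The first sum is positive. Indeed, $g_i$ is analytic away from the points $h_j$,
$j\ne i$, and unbounded near them, so it cannot vanish identically in $\cO_i$.
Thus (\ref{2.4}) implies $B>0$. The values of the left-hand side of (\ref{2.4}) in
three orthogonal directions add up to zero, so (\ref{2.4}) holds in at least one
of them. Finally, the set of $l$ for which $B>0$ is an open cone.
\end{proof}

\begin{rem}
For disks, the choice $\psi_j=-(l\cdot y_j)\min(1,a_j^2/|y_j|^2)$ gives in the
same way $\int_\Omega|u|^2\ge\sum_iV_i|\nabla\psi(h_i)|^2$. For two disks of
radius $a$ with $l\perp h_1-h_2$ and $|h_1-h_2|=L$, one has
$|\nabla\psi(h_i)|=(1+a^2/L^2)|l|$. So the criterion of Theorem \ref{C}(b) holds
when $2a<L\le2.1\,a$.
\end{rem}

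\begin{proof}[End of the proof of Theorem \ref{C}]
Fix a form and a density, let $l=e_d$, and consider the thin cylinder
$\mathcal Z=\{|x'|<1,\ |x_d|<\varepsilon\}$ with $\varepsilon<1$. Fix a smooth
function $\eta\ge0$ with compact support in $\{|x'|<1\}$, which is independent of
$x_d$ for $|x_d|<1$ and does not vanish identically there. Let
$$\psi=-\eta\,\max\big(-1,\min(1,x_d/\varepsilon)\big).$$
Then $-\int_{\mathcal Z}l\cdot\nabla\psi$ is a positive number independent of
$\varepsilon$, and
$\int_{\R^d\setminus\mathcal Z}|\nabla\psi|^2\le\|\nabla\eta\|_{L^2}^2$. By
Vitali's covering theorem, finitely many rescaled copies of the solid with
disjoint closures fill $\mathcal Z$ up to a set of arbitrarily small measure.
When this measure is small enough, (\ref{6.2}) applied to a suitable multiple of
$\psi$ gives $E\ge c_0>0$, with $c_0$ independent of $\varepsilon$. On the other
hand, $(1+\lambda/3)M\le C\varepsilon$. Hence (\ref{6.1}) holds for small
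$\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $\ell$ be the smallest distance between two centers, and let
$\bar l=\max_i|l_i|$. We first show that, for large $\ell$,
\begin{equation}\label{6.3}
P_i=M_il_i+O(\bar l\,\ell^{-3}),\qquad P_i'=O(\bar l^{\,2}\ell^{-3}).
\end{equation}
For $g\in L^2(\p\cO_j)$ of mean zero, let $\mathcal N_jg$ be the decaying harmonic
function outside $\cO_j$ with normal derivative $g$. An expansion in spherical
harmonics gives $\|\nabla\mathcal N_jg\|_{L^2(\p\cO_j)}\le C\|g\|_{L^2}$, and
$|\nabla\mathcal N_jg|\le C\|g\|_{L^2}|y_j|^{-3}$ for $|y_j|\ge2a_j$. We have
$u=\sum_j\nabla\mathcal N_jf_j$, where the functions $f_j$ solve
$$f_i+\sum_{j\ne i}\p_n\mathcal N_jf_j=l_i\cdot n\qquad\text{on }\p\cO_i .$$
For large $\ell$ this system is solved by a Neumann series. Therefore $u$ differs
in $L^2(\p\cO_i)$ from the flow $\nabla\mathcal N_i(l_i\cdot n)$ of an isolated
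ball by $O(\bar l\,\ell^{-3})$. The latter flow has impulse $M_il_i$. It is even
in $y_i$, so its integral $\int\Pi n$ vanishes. Now (\ref{6.3}) follows from Lemma
\ref{L2}.

Let $U=P/M$. Choose distinct vectors $\xi_i$ such that
$$\sum_iM_i\xi_i=0,\qquad \frac12\sum_iM_i|\xi_i|^2=E-\frac{|P|^2}{2M}.$$
For large $L$ and $s\in[\frac12,2]$, prescribe $h_i(0)=L\xi_i$, $r_i(0)=0$ and
$P_i(0)=M_i(U+s\xi_i)$. This is possible by (\ref{6.3}). The total impulse is $P$,
and the energy is
$$\frac12\sum_il_i\cdot P_i
=\frac{|P|^2}{2M}+s^2\Big(E-\frac{|P|^2}{2M}\Big)+O(L^{-3}).$$
So we can choose $s$ such that the energy equals $E$. Let
$\mu=\min_{i\ne j}|\xi_i-\xi_j|$. As long as $|l_i-U-s\xi_i|\le\mu/8$ for all $i$,
we have $\ell(t)\ge\mu(L+t/4)$. Integrating (\ref{6.3}) then gives
$|l_i-U-s\xi_i|\le CL^{-2}$. For large $L$, these bounds therefore persist for all
$t\ge0$, and the balls never meet.
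\end{proof}

\begin{proof}[Proof of Proposition \ref{E}]
Suppose that no initial velocity leads to a collision. Then all geodesics from
the given configuration are defined for all times. By the Hopf--Rinow theorem,
its connected component in the configuration space is complete.

Let $\delta_0$ be the smallest distance between two solids, attained by $\cO_1$
and $\cO_2$, say. Translate $\cO_1$ with unit velocity $l$ along a shortest
segment joining it to $\cO_2$, and keep the other solids fixed. At time
$t<\delta_0$, the smallest distance is $\delta=\delta_0-t$. Let $\eta$ be a smooth
function equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. The field
$$\curl\Big[\eta\big(\operatorname{dist}(x,\cO_1)/\delta\big)\,
\frac{l\times y_1}{d-1}\Big]$$
is divergence free, equals $l$ near $\cO_1$, and vanishes near the other solids.
In the fluid it is $O(1/\delta)$ and is supported in a set of measure
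$O(\delta)$. The potential flow has the least energy among the divergence free
fields with the same normal trace, so $E\le C/\delta$ along the path. The length
of the path is thus at most $C\int_0^{\delta_0}\delta^{-1/2}\,d\delta<\infty$. But
the path has no limit in the configuration space, which contradicts
completeness.
\end{proof}

\section{Flows with vorticity}

In this section we prove Theorem \ref{D}. Let $u^\circ$ be the initial velocity of
the potential flow, let $B^\circ>0$ be its value of $B$, and put
$T_1=\min(T,2T_0)$. Constants may depend on the fixed data of the solids.

\medskip
\emph{Proof of (1).} Suppose that $\|\omega_0\|_*\le\delta\le1$. Lemma \ref{L3},
applied to $f=u(0)-u^\circ$ with all $v_i=0$, gives $\|f\|_{L^2}\le C\delta$. For a
unit vector $k$, let $\zeta$ be a smooth compactly supported field which equals
$k\times y_i/(d-1)$ near $\cO_i$ and vanishes near the other solids. By
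(\ref{3.3}), the contribution of $f$ to $k\cdot P_i(0)$ is
$$-\int_{\p\cO_i}(\zeta\times f)\cdot n
=\int_\Omega\big(f\cdot\curl\zeta-\zeta\cdot\omega_0\big)=O(\delta).$$
So $E$, $P(0)$ and $G(0)$ differ by $O(\delta)$ from their values for the potential
flow. In particular the velocities $l_i$ are bounded, and the solids stay in a
fixed ball $\{|x|<R_0\}$ for $t<T_1$. These facts use only the bound on
$\omega_0$.

Now suppose that $\|\omega(t)\|_*\le\delta$ on $[0,T_1)$. By (\ref{4.3}) we have
$|P'|\le C\delta$, so $B\ge B^\circ-C\delta$ on this interval. By Lemma \ref{L3}
and the Cauchy--Schwarz inequality, the last two terms of (\ref{4.4}) are
$O(\delta)$. None of these bounds depends on the distances between the solids at
time $t$. For small $\delta$, Lemma \ref{L4} therefore applies with
$\varepsilon=2B^\circ$. It gives $T_1\le\frac32T_0+C\delta<2T_0$, that is,
$T<2T_0$. \qed

\medskip
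\emph{Proof of (2).} For small $\delta_R$ we have $\|\omega_0\|_*\le1$. The
vorticity is transported by the fluid, so $\|\omega(t)\|_{L^\infty}\le\delta_R$.
The interior estimate for the div--curl system gives
$$|u(x,t)|\le C\big(\|u\|_{L^2}+\|\omega\|_{L^\infty}\big)\le C
\qquad\text{for }|x|\ge R_0+1,\ t<T_1 .$$
Hence $\omega(t)$ is supported in a ball of radius $\max(R,R_0+1)+CT_0$, and
$\|\omega(t)\|_*\le C(R)\delta_R$ on $[0,T_1)$. We conclude by (1). \qed

\medskip
\emph{Proof of (3).} Let $\delta_1<1$. Let $\eta$ be a smooth function which
vanishes for $|x|\le R_0+1$ and equals $1$ for $|x|\ge R_0+2$. Consider the largest
interval $[0,T_2)\subset[0,T_1)$ on which
\begin{equation}\label{7.1}
\|\omega(t)\|_{H^2}\le1,\qquad \operatorname{supp}\omega(t)\subset\{|x|>R_0+2\}.
\end{equation}
On this interval, the interior div--curl estimate gives
$$\|\eta u\|_{H^3(\R^3)}\le C\big(\|u\|_{L^2}+\|\omega\|_{H^2}\big)\le C_0,$$
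where $C_0$ does not depend on $R$ or $\delta_1$. The vorticity solves
$$\p_t\omega+(\eta u\cdot\nabla)\omega=(\omega\cdot\nabla)(\eta u)
\qquad\text{in }\R^3 .$$
Since $H^3(\R^3)\subset W^{1,\infty}(\R^3)$, the standard energy estimates for this
linear equation yield a constant $C_1$, depending only on $C_0$, such that
$$\|\omega(t)\|_{H^2}+\|\omega(t)\|_*\le e^{C_1t}\delta_1,\qquad
\operatorname{supp}\omega(t)\subset\{|x|\ge R-C_1t\}.$$
Take $R=R_0+3+2C_1T_0$ and $\delta_1=e^{-2C_1T_0}\min(\frac12,\delta)$, with
$\delta$ from (1). Then both conditions in (\ref{7.1}) are strictly improved, so
$T_2=T_1$. Part (1) gives $T<2T_0$, and (\ref{7.1}) holds on $[0,T)$.

Finally, the configurations in $\{|x|\le R_0\}$ in which the distances between
the solids are at least a given positive number form a compact set. On this set
the estimate
$$\|u\|_{H^3(\Omega)}\le C\Big(\|u\|_{L^2(\Omega)}+\|\omega\|_{H^2(\Omega)}
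+\sum_i\|v_i\cdot n\|_{H^{5/2}(\p\cO_i)}\Big)$$
holds with a uniform constant. Its right-hand side is bounded on $[0,T)$, which
completes the proof. \qed

\end{document}
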